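# A short elementary proof of the asymptotic optimality of adaptive importance sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delyon and Portier showed that adaptive importance sampling, with the proposal tuned by empirical risk minimisation, has the same Gaussian limit as an oracle that uses the best proposal from the start. Their proof combines a strong law, a uniform strong law, an argmin theorem and the martingale central limit theorem. We give a one-page proof that uses none of these. It consists of Chebyshev's inequality and a telescoping product. Two short additions recover their general central limit theorem and their almost sure consistency theorem. The proof also gives a bound that is uniform over update schedules.

## 1. The theorem

Let $(x_j)_{j\ge1}$ be random points of $\mathbb R^d$ adapted to a filtration $(\mathcal F_j)_{j\ge0}$. Suppose that $x_j$ has conditional density $p_{j-1}$ given $\mathcal F_{j-1}$, and write $\mathbb E_{j-1}$ for conditional expectation given $\mathcal F_{j-1}$. All functions are measurable, and integrals are Lebesgue integrals. We use the conventions $0/0=0$ and $c/0=\infty$ for $c>0$. Put

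$$
S_n(g)=\sum_{j=1}^n\frac{g(x_j)}{p_{j-1}(x_j)} .
$$

For an integrand $\varphi:\mathbb R^d\to\mathbb R^k$, the target, its estimate and the variance under a density $q$ are

$$
I=\int\varphi,\qquad I_n=\frac{S_n(\varphi)}n,\qquad V(q)=\int\frac{\varphi\varphi^{\mathsf T}}q-II^{\mathsf T}.
$$

In **parametric adaptive importance sampling** one is given densities $(q_\theta)_{\theta\in\Theta}$, real loss functions $(m_\theta)_{\theta\in\Theta}$, a starting point $\theta_0\in\Theta$, and arbitrary deterministic update times $0<N_1<N_2<\cdots$. One samples from $p_j=q_{\theta_j}$. At an update time $N$, the parameter $\theta_N$ is an $\mathcal F_N$-measurable minimiser of $\theta\mapsto S_N(m_\theta)$. At all other times $\theta_j=\theta_{j-1}$.

The hypotheses are as follows.

**(H1)** $\Theta$ is a compact subset of a Euclidean space, and $\theta\mapsto m_\theta(x)$ is continuous for every $x$. The envelope $M=\sup_\theta|m_\theta|$ satisfies
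$$
\int M<\infty,\qquad K:=\sup_\theta\int \frac{M^2}{q_\theta}<\infty .
$$
The risk $r(\theta)=\int m_\theta$ has a unique minimiser $\theta_*$.

**(H2)** For some $\eta>0$, $\ \sup_\theta\int\|\varphi\|^{2+\eta}/q_\theta^{1+\eta}<\infty$.

**(H3)** The map $\theta\mapsto V(q_\theta)$ is continuous at $\theta_*$.

The main theorem of Delyon and Portier is the following.

**Theorem A** ([1, Theorem 3]). *Under (H1)–(H3),*
$$
\sqrt n\,(I_n-I)\ \Rightarrow\ \mathcal N\big(0,V(q_{\theta_*})\big).
$$

The limiting covariance may be singular, and the stage sizes $N_t-N_{t-1}$ are unrestricted. In [1], Theorem A is deduced from the next two results.

**Theorem B** ([1, Theorem 1]). *Let $(p_j)$ be any adapted sequence of densities. Suppose that for some deterministic $V_*$ and $\eta>0$, almost surely,*
$$
V(p_j)\to V_*\qquad\text{and}\qquad \sup_j\int\frac{\|\varphi\|^{2+\eta}}{p_j^{1+\eta}}<\infty .
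$$
*Then $\sqrt n\,(I_n-I)\Rightarrow\mathcal N(0,V_*)$.*

**Theorem C** ([1, Theorem 2]). *Under (H1), $\theta_j\to\theta_*$ almost surely.*

**On the hypotheses.** We assume nothing beyond what the proofs in [1] use. The printed statements there have two omissions.

- They define the envelope as $\sup_\theta m_\theta$, whereas the proof uses $\sup_\theta|m_\theta|$ [1, §A.3].
- They do not assume continuity of $\theta\mapsto V(q_\theta)$. The proof asserts and uses it [1, §A.4], but it does not follow from the other hypotheses.

Section 6 shows that Theorem A is false if either omission is left uncorrected. It also shows that (H3) follows from (H2) whenever $q_\theta(x)$ is continuous in $\theta$.

## 2. Previous work and what is new

Martingale methods for adaptive importance sampling go back to Oh and Berger [2]. Lapeyre and Lelong [3, Theorem 2.3] prove a scalar central limit theorem for adaptive Monte Carlo. They assume that the parameter converges and that the variance is continuous and positive at the limit, and they invoke a martingale central limit theorem. Feng, Maggiar, Staum and Wächter [4] prove convergence of empirical minimisers under adaptive importance sampling through a uniform law of large numbers. Later work treats kernel proposals [5] and root finding [6], using martingale concentration inequalities and empirical process theory.

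The simplest complete proof of Theorem A that I know is the one in [1]. It establishes much more than the theorem needs: almost sure, two-sided, uniform convergence of the empirical risk, followed by convergence of the whole path $(\theta_j)$.

**The contribution of this note is a direct proof that skips these intermediate results.** It rests on two observations. To locate $\theta_N$, one needs only the signs of finitely many scalar sums. To identify the limit law, one needs only the distribution of each $\theta_j$ separately.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Locate $\theta_N$ | A strong law (§B.3), a uniform strong law (§B.2), verification of their hypotheses (§A.3), and a cited argmin theorem | Chebyshev's inequality on a finite cover |
| Identify the limit | Verification of the conditional variance and Lindeberg conditions (§A.2), and the cited martingale central limit theorem [7, Corollary 3.1] | One Taylor bound and one telescoping identity |

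Apart from elementary inequalities, our proof of Theorem A uses only dominated convergence and Lévy's continuity theorem. The latter says that pointwise convergence of characteristic functions to a characteristic function implies convergence in law. There is no stopping time, truncation or almost sure limit theorem in the proof.

There are two by-products: the bound of Section 5, which covers update schedules that depend on the total budget, and the counterexamples of Section 6.

The individual devices are classical. One-sided local envelopes are due to Wald [8]. Replacing factors one at a time goes back to Lindeberg and Lévy. Comparing conditional characteristic functions with constants, after a predictable stopping, is standard in martingale limit theory; see [7] and Jakubowski [9]. Passing through the squares in the proof of Theorem C is Rajchman's trick, which [1] also uses.

## 3. Proof of Theorem A

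We use one fact about importance sampling. If $g$ is real and $\int g^2/p_{j-1}<\infty$, then $g$ is integrable and vanishes almost everywhere on $\{p_{j-1}=0\}$. Hence

$$
\mathbb E_{j-1}\frac{g(x_j)}{p_{j-1}(x_j)}=\int g,\qquad
\mathbb E_{j-1}\frac{g(x_j)^2}{p_{j-1}(x_j)^2}=\int\frac{g^2}{p_{j-1}} .
\tag{1}
$$

### Step 1: $\theta_j\to\theta_*$ in probability

If $|g|\le2M$, then by (1) the terms of $S_N(g)$ have second moments at most $4K$ and a constant conditional mean. They are therefore uncorrelated, and

$$
\mathbb E S_N(g)=N\int g,\qquad \operatorname{Var}S_N(g)\le4KN .
\tag{2}
$$

Fix $\theta\ne\theta_*$. For an open ball $B$ of $\Theta$ centred at $\theta$, let

$$
g=\inf_{\theta'\in B}m_{\theta'}-m_{\theta_*} .
$$

By continuity the infimum can be taken over a countable set, so $g$ is measurable. Also $|g|\le 2M$. As $B$ shrinks, dominated convergence gives $\int g\to r(\theta)-r(\theta_*)>0$. Fix $B$ so that $a:=\int g>0$.

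If $N$ is an update time and $\theta_N\in B$, then
$$
S_N(g)\le S_N(m_{\theta_N})-S_N(m_{\theta_*})\le0 .
$$
So (2) and Chebyshev's inequality give

$$
\mathbb P(\theta_N\in B)\le\mathbb P\big(S_N(g)\le0\big)\le\frac{4K}{a^2N}.
\tag{3}
$$

For each $\delta>0$, finitely many such balls cover the compact set $\{\theta\in\Theta:\|\theta-\theta_*\|\ge\delta\}$. Moreover $\theta_j=\theta_N$, where $N$ is the last update time not exceeding $j$, and $N\to\infty$ with $j$. Hence $\mathbb P(\|\theta_j-\theta_*\|\ge\delta)\to0$.

### Step 2: the characteristic function

Fix $u\in\mathbb R^k$ and put

$$
\Delta_j=u^{\mathsf T}\Big(\frac{\varphi(x_j)}{p_{j-1}(x_j)}-I\Big),\qquad
v_j=u^{\mathsf T}V(p_j)u,\qquad v_*=u^{\mathsf T}V(q_{\theta_*})u .
$$

By (1) and (H2), there is a constant $L$ such that

$$
\mathbb E_{j-1}\Delta_j=0,\qquad \mathbb E_{j-1}\Delta_j^2=v_{j-1},\qquad \mathbb E_{j-1}|\Delta_j|^{2+\eta}\le L .
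$$

By Jensen's inequality, we may assume $\eta\le1$, and the $v_j$ are uniformly bounded. Step 1 and (H3) then give $\mathbb E|v_j-v_*|\to0$.

For $n\ge v_*$, set
$$
Y_j=e^{i\Delta_j/\sqrt n},\qquad \rho=1-\frac{v_*}{2n}\in[0,1].
$$
Taylor's bound $|e^{iy}-1-iy+y^2/2|\le\min(y^2,|y|^3)\le|y|^{2+\eta}$ yields

$$
|\mathbb E_{j-1}Y_j-\rho|\le\frac{|v_{j-1}-v_*|}{2n}+\frac L{n^{1+\eta/2}} .
\tag{4}
$$

Take expectations in the identity

$$
Y_1\cdots Y_n-\rho^n=\sum_{j=1}^nY_1\cdots Y_{j-1}\,(Y_j-\rho)\,\rho^{\,n-j},
$$

conditioning the $j$-th term on $\mathcal F_{j-1}$. Since the $Y_j$ are adapted, $|Y_j|\le1$ and $|\rho|\le 1$, we obtain

$$
\big|\mathbb E[Y_1\cdots Y_n]-\rho^n\big|\le\mathbb E\sum_{j=1}^n|\mathbb E_{j-1}Y_j-\rho| .
\tag{5}
$$

Together, (4) and (5) give

$$
\Big|\mathbb E\,e^{i\sqrt n\,u^{\mathsf T}(I_n-I)}-\rho^n\Big|
\le\frac1{2n}\sum_{j=0}^{n-1}\mathbb E|v_j-v_*|+\frac L{n^{\eta/2}}\ \longrightarrow\ 0 .
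\tag{6}
$$

Since $\rho^n\to e^{-v_*/2}$, Lévy's continuity theorem completes the proof. ∎

## 4. Proofs of Theorems B and C

Neither theorem was needed for Theorem A. Each follows from a short addition to one of the two steps.

**Proof of Theorem B.** Use the notation of Step 2, now with $v_*=u^{\mathsf T}V_*u$. The conditional moments are integrals against $p_{j-1}$, so (4) still holds, with a random but almost surely finite $L$ that does not depend on $j$ or $n$. For fixed $n$, put

$$
d_j=|\mathbb E_{j-1}Y_j-\rho|,\qquad D_{n,j}=d_1+\dots+d_j,\qquad D_n=D_{n,n}.
$$

By (4) and Cesàro's lemma, $D_n\to0$ almost surely.

Define $Y_j'=Y_j$ if $D_{n,j}\le1$, and $Y'_j=\rho$ otherwise. These variables are adapted and have modulus at most 1, so (5) applies to them. Since $D_{n,j}$ is $\mathcal F_{j-1}$-measurable and nondecreasing in $j$,

$$
\sum_{j=1}^n|\mathbb E_{j-1}Y_j'-\rho|=\sum_{j=1}^nd_j\mathbf 1_{\{D_{n,j}\le1\}}\le\min(D_n,1).
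$$

The products $Y_1\cdots Y_n$ and $Y'_1\cdots Y'_n$ agree on $\{D_n\le1\}$. Therefore

$$
\big|\mathbb E[Y_1\cdots Y_n]-\rho^n\big|\le\mathbb E\min(D_n,1)+2\,\mathbb P(D_n>1)\longrightarrow0
$$

by dominated convergence. Conclude as in Step 2. ∎

**Proof of Theorem C.** Take $B$, $g$ and $a>0$ as in Step 1. For $\ell^2\le N<(\ell+1)^2$,

$$
S_N(g)\ge T_\ell:=S_{\ell^2}(g^+)-S_{(\ell+1)^2}(g^-).
$$

By (2), $\mathbb ET_\ell=a\ell^2+O(\ell)$ and $\operatorname{Var}T_\ell=O(\ell^2)$. Chebyshev's inequality gives $\mathbb P(T_\ell\le0)=O(\ell^{-2})$. By the Borel–Cantelli lemma, almost surely $S_N(g)>0$ for all large $N$. Hence $\theta_j\notin B$ for all large $j$. Apply this to the finite covers of Step 1 with $\delta=1,\frac12,\frac13,\dots$ ∎

## 5. A bound uniform over update schedules

Theorem A concerns one fixed infinite sequence of update times. In practice the schedule may be chosen as a function of the budget $n$. The same proof covers this case.

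Allow any deterministic set of update times, finite or infinite. Let $\tau(j)$ be the last update time not exceeding $j$, with $\tau(j)=1$ if there is none. Put

$$
A_n=\frac1n\sum_{j=0}^{n-1}\frac1{\tau(j)} .
$$

**Corollary D.** *Assume (H1)–(H3), with $\eta\le1$ without loss of generality. For every $u\in\mathbb R^k$ and $\varepsilon>0$ there is a constant $C$, independent of $n$ and of the schedule, such that*

$$
\Big|\mathbb E\,e^{i\sqrt n\,u^{\mathsf T}(I_n-I)}-e^{-u^{\mathsf T}V(q_{\theta_*})u/2}\Big|\le\varepsilon+C\big(A_n+n^{-\eta/2}\big).
$$

*In particular, the conclusion of Theorem A holds for schedules depending on $n$ whenever $A_n\to0$.*

**Proof.** Choose $\delta>0$ so that $|u^{\mathsf T}V(q_\theta)u-v_*|\le\varepsilon$ whenever $\|\theta-\theta_*\|<\delta$. The finite cover in Step 1 does not depend on the schedule. Since the $v_j$ are uniformly bounded, (3) gives
$$
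\mathbb E|v_j-v_*|\le\varepsilon+C'/\tau(j),
$$
with $C'$ independent of the schedule. Insert this in (6), and use
$$
|\rho^n-e^{-v_*/2}|\le n\,|\rho-e^{-v_*/(2n)}|\le \frac{v_*^2}{8n}.
$$
Finally, enlarge $C$ to cover the finitely many $n<v_*$. ∎

For example, a single update at time $b_n$ has $A_n\le b_n/n+1/b_n$. It attains the oracle limit whenever $b_n\to\infty$ and $b_n/n\to0$.

## 6. The two corrections to the printed hypotheses

Nothing in this section is used in the proofs above.

### A sufficient condition for (H3)

Assume (H2), and suppose that $\theta\mapsto q_\theta(x)$ is continuous at $\theta_*$ for almost every $x$ with $\varphi(x)\neq0$. Consider the functions $\varphi\varphi^{\mathsf T}/(\|\varphi\|\,q_\theta)$ under the finite measure $\|\varphi(x)\|\,dx$. They converge almost everywhere as $\theta\to\theta_*$. By (H2) they are bounded in $L^{1+\eta}$, hence uniformly integrable. Their integrals therefore converge, which is (H3).

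### Neither correction can be omitted

In both examples, all functions of $x$ vanish outside $(0,1)$, we start at $\theta_0=0$, and we update after every draw. On $(0,1)$ let

$$
\varphi(x)=x+\tfrac12,\qquad q_{1/2}=\varphi,\qquad q_\theta=1\quad(\theta\ne\tfrac12).
$$

All these densities lie between $1/2$ and $3/2$, so (H2) holds. We have $V(q_{1/2})=0$, and $V(q_\theta)=1/12$ for $\theta\neq1/2$. Both examples have $\theta_*=1/2$ and satisfy every printed hypothesis of [1, Theorem 3]. That statement thus predicts $\sqrt n(I_n-I)\to0$ in probability. In both examples the limit is in fact $\mathcal N(0,1/12)$.

**Example 1 (without (H3)).** Take $\Theta=[0,1]$ and $m_\theta(x)=(x-\theta)^2$. Then (H1) holds with $\theta_*=1/2$. By induction, $\theta_n$ is the mean of $n$ independent uniform variables, so it almost surely differs from $1/2$. Thus all draws are independent and uniform, and the limit is $\mathcal N(0,1/12)$.

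**Example 2 (without the absolute value in $M$).** Take $\Theta=[0,\frac14]\cup\{\frac12\}$, with $m_0=0$, $m_{1/2}=-2$ and

$$
m_\theta(x)=-\theta^{-2}\Big(1-\frac{|x-\theta|}{\theta^2}\Big)^+\qquad(0<\theta\le\tfrac14).
$$

For fixed $x$, this vanishes for all small $\theta$. So $\theta\mapsto m_\theta(x)$ is continuous on $\Theta$, and it extends continuously to $\mathbb R$. We have $\sup_{\theta\in\Theta} m_\theta=0$, so the printed envelope conditions hold. The risk equals $0$ at $0$, equals $-1$ on $(0,\frac14]$, and equals $-2$ at $\theta_*=\frac12$. Condition (H3) holds because $\theta_*$ is isolated.

Let $y_n=\min_{j\le n}x_j$. Since every density is at least $1/2$,
$$
\mathbb P(y_n>n^{-2/3})\le\big(1-\tfrac12n^{-2/3}\big)^n\le e^{-n^{1/3}/2}.
$$
By the Borel–Cantelli lemma, almost surely $0<y_n\le n^{-2/3}$ for all large $n$. For such $n$ exceeding 216, we have $y_n\in\Theta$ and

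$$
S_n(m_{y_n})\le-\tfrac23\,y_n^{-2}\le-\tfrac23\,n^{4/3}<-4n\le S_n(m_{1/2}).
$$

Hence $\theta_n\le1/4$ eventually, and consistency fails. Moreover $V(p_n)\to1/12$ almost surely, so Theorem B gives the limit $\mathcal N(0,1/12)$.
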